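\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Euc}{\mathbb{E}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The Birkhoff conjecture on the sphere and the hyperbolic plane]{On the Birkhoff conjecture for centrally symmetric curves on the sphere and in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a centrally symmetric convex $C^2$ curve of positive curvature on the sphere $\Sph$ or in the hyperbolic plane $\Hyp$. Suppose that the phase space of the billiard inside $\gamma$ is filled by invariant circles, from the boundary up to a circle of $4$-periodic orbits. We prove that $\gamma$ is an ellipse.

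In the Euclidean plane this case of the Birkhoff conjecture is a theorem of M. Bialy and A. Mironov. Our proof rests on an exact identity: a Hopf-type integral over the phase space equals the deficit in the centroaffine isoperimetric inequality for an auxiliary plane curve. The identity also bounds from below the measure of the set of orbits with conjugate points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a closed convex $C^2$ curve of positive geodesic curvature in $\Euc$, $\Sph$ or $\Hyp$. An oriented chord of $\gamma$ is determined by the arc length parameter $s$ of its initial point and by the angle $\delta\in(0,\pi)$ that it makes with $\gamma$ there. The billiard map $T$ acts on the cylinder of chords and preserves the measure $d\mu=\sin\delta\,ds\,d\delta$. By an \emph{invariant circle} we mean a non-contractible simple closed curve in this cylinder that is preserved by $T$. By a theorem of Birkhoff, it is the graph $\delta=\alpha(s)$ of a Lipschitz function.

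E. Gutkin \cite{Gu} described the plane curves that have an invariant circle with constant $\alpha$, that is, a family of equiangular chords. Aougab, Sun, Tabachnikov and Wang \cite{ASTW} began the study of these \emph{Gutkin curves} in $\Sph$ and $\Hyp$, with a method suggested by work on integrable billiards. Behind the problem of one special invariant circle stands an older question, which goes back to Birkhoff and Poritsky \cite{Po}.

\begin{question}\label{q1}
Assume that the part of the phase cylinder between its boundary and some invariant circle is filled by invariant circles. Must $\gamma$ be an ellipse?
\end{question}

Much is known in $\Euc$. Bialy \cite{Bi93} proved that if the whole cylinder is filled, then $\gamma$ is a circle. For curves close to an ellipse, see \cite{ADK,KS}. Bialy and Mironov \cite{BM22} answered the question for centrally symmetric $C^2$ curves, when the region extends to a circle of $4$-periodic orbits. Two recent preprints \cite{O1,O2} treat smooth plane curves with a foliated neighborhood of the boundary.

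The question is just as natural in $\Sph$ and $\Hyp$. There an \emph{ellipse} is a curve whose central projection to the tangent plane at its center is a Euclidean ellipse with that center, and the billiard inside it is integrable \cite{Ve}. Two kinds of converse are known. If the whole cylinder is filled, then $\gamma$ is a circle \cite{Bi13}. If the billiard has a non-trivial integral that is polynomial in the velocity, then $\gamma$ is a conic \cite{Bo,BM17,Gl}. To our knowledge, no global result in these geometries singles out ellipses without an algebraic assumption on the integral.

Our first result answers Question \ref{q1} in $\Sph$ and $\Hyp$ under the hypotheses of Bialy and Mironov. A \emph{circle of quadrilaterals} is an invariant circle of rotation number $1/4$ that consists of periodic points.

\begin{theorem}\label{main}
Let $\gamma$ be a centrally symmetric closed convex $C^2$ curve of positive curvature in $\Sph$ or $\Hyp$. Assume that its billiard map has a circle of quadrilaterals $\delta=\alpha(s)$, and that almost every point of the region
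$$
\mathcal A=\{(s,\delta):\ 0<\delta\le\alpha(s)\}
$$
lies on an invariant circle. Then $\gamma$ is an ellipse.
\end{theorem}

Every ellipse satisfies these hypotheses. We do not assume that $\gamma$ is close to an ellipse, or that the invariant circles depend regularly on a parameter. Curves without symmetry, and regions that stop short of rotation number $1/4$, are not covered by our argument.

The second result is a quantitative form of the first. Write $T^n(s_0,\delta_0)=(s_n,\delta_n)$, with $s_n$ lifted to $\mathbb R$. An orbit has \emph{no conjugate points} if $\partial s_{j+n}/\partial\delta_j>0$ for all $j\in\mathbb Z$ and $n\ge1$. Orbits on invariant circles have this property.

Suppose that the geodesic tangent to $\gamma$ at $\gamma(s)$ is at distance $h$ from the center, and that its nearest point is seen from the center in the direction $\psi$. Define a plane curve by
\begin{equation}\label{defX}
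X(s)=\cos h\;e^{i\psi}\quad\text{in }\Sph,\qquad X(s)=\cosh h\;e^{i\psi}\quad\text{in }\Hyp .
\end{equation}

\begin{theorem}\label{quant}
Let $\gamma$ be a centrally symmetric closed convex $C^2$ curve of positive curvature in $\Sph$ or $\Hyp$ that has a circle of quadrilaterals. Then $X$ bounds a convex domain $D$. Let $D^\circ$ be its polar, and let $\mathcal C\subset\mathcal A$ be the set of points whose orbits have conjugate points. Then
$$
M\,\mu(\mathcal C)\ \ge\ \pi\Bigl(\pi-\sqrt{|D|\,|D^\circ|}\Bigr),
$$
where $M<\infty$ is the supremum over $\mathcal A$ of the absolute value of the function \eqref{defQ}. The right-hand side is positive unless $\gamma$ is an ellipse.
\end{theorem}

In Section \ref{sect:cons} we deduce that a centrally symmetric curve with the same maximal marked length spectrum as an ellipse is an ellipse, and we return to Gutkin curves.

The main ingredient of the proofs is the identity
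\begin{equation}\label{identity}
\int_{\mathcal A}Q\,d\mu=\frac\pi2\,\bigl(2\pi-\Omega\bigr).
\end{equation}
Here $\Omega$ is the centroaffine length of $X$, and $Q$ is an explicit function whose integral over any invariant set without conjugate points is non-positive. The Blaschke--Santal\'o inequality gives $\Omega\le2\pi$.

Several ideas are borrowed. The use of E. Hopf's method for billiards is due to Bialy \cite{Bi93}, and its formulation through the mirror equation to Wojtkowski \cite{Wo}. From \cite{BM22} we take the idea of weighting Hopf's inequality by the angular momentum, and the symmetrization over the circle of quadrilaterals. A quantitative Euclidean theorem is in \cite{BT}, and the Blaschke--Santal\'o inequality was applied to outer billiards in \cite{Bi24}. In \cite{BM22} the integrand is a trigonometric polynomial in $\delta$, and the proof ends with Wirtinger's inequality. In the curved case the integration produces logarithms and arctangents of the curvature and position. What is new here is the curve \eqref{defX}, in terms of which they collapse to \eqref{identity}.

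\section{A Hopf inequality in $\Sph$ and $\Hyp$}\label{sect:hopf}

We treat the two geometries together, putting $\eps=1$ for $\Sph$ and $\eps=-1$ for $\Hyp$. For $z,w\in\mathbb C$ write $z\cdot w=\re(\bar zw)$ and $[z,w]=\im(\bar zw)$. Our model is the surface
$$
\{(x,c)\in\mathbb C\times\mathbb R:\ c^2+\eps|x|^2=1,\ c>0\}
$$
with the metric $|dx|^2+\eps\,dc^2$. The center of $\gamma$ is $O=(0,1)$. In the spherical case this model is only a hemisphere. It contains $\gamma$, because a chord through $O$ is bisected by $O$ and is shorter than $\pi$.

Let $(r,\vartheta)$ be polar coordinates about $O$, and put $m=|x|$. Thus $(m,c)$ is $(\sin r,\cos r)$ or $(\sinh r,\cosh r)$. The central projection is $z=x/c$.

The \emph{momentum} of a unit vector $(\dot x,\dot c)$ at the point $(x,c)$ is the pair
$$
\xi=-i(c\dot x-\dot cx)\in\mathbb C,\qquad P=[x,\dot x]\in\mathbb R .
$$
It depends linearly on the vector and is constant along geodesics. The geodesic with momentum $(\xi,P)$ projects to the line $\xi\cdot z=P$. Evaluating at the point nearest to $O$, we find $|\xi|^2+\eps P^2=1$.

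Orient $\gamma$ counterclockwise, and let $L$ be its length and $\kappa$ its curvature. Let $(X,a)$ be the momentum of the unit tangent vector and $(Y,b)$ that of the inner unit normal. Then $X$ is the curve \eqref{defX}. Denoting $d/ds$ by a prime, we have
\begin{equation}\label{polar}
a=m^2\vartheta'>0,\qquad b=mr',\qquad a^2+b^2=m^2,
\end{equation}
and the Frenet equations give
\begin{equation}\label{frenet}
X'=\kappa Y,\quad Y'=-\kappa X-\eps x,\quad a'=\kappa b,\quad b'=c-\kappa a .
\end{equation}
We shall also use
\begin{equation}\label{brackets}
[X,Y]=c,\qquad [Y,Y']=\kappa c+\eps a .
\end{equation}
These follow from $[X,Y]=c$ and $[Y,x]=-a$, which one checks for a frame with radial normal and then extends by rotating the frame.

Consider a reflection at $\gamma(s)$ with angle $\delta$. We mark the incoming chord by $-$ and the outgoing chord by $+$. Their momenta are
\begin{equation}\label{pm}
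\xi_\pm=X\cos\delta\pm Y\sin\delta,\qquad P_\pm=a\cos\delta\pm b\sin\delta .
\end{equation}
Along a chord, let $e=-\eps\dot c$. Then $\dot e=c$, and the quantity
$$
N=|\xi|^2=1-\eps P^2=c^2+\eps e^2
$$
is a positive constant. At the point of reflection, $e_\pm=b\cos\delta\mp a\sin\delta$.

The functions $e$ and $c$ span the solutions of the Jacobi equation $\ddot J=-\eps J$. The ratio $e/c$ increases along the chord, since its derivative is $N/c^2$. Hence an infinitesimal beam that focuses at a point of the chord has a Jacobi field proportional to $e-yc$, where $y$ is the value of $e/c$ at the focus.

At a reflection the beam obeys the mirror equation
$$
(\dot J/J)_--(\dot J/J)_+=2\kappa/\sin\delta ,
$$
see, e.g., \cite{GSG}. For $J=e-yc$ one has $\dot J/J=N/(cJ)-\eps e/c$. Therefore the mirror equation reads
\begin{equation}\label{mirror}
\frac{N_-}{\Delta_-}+\frac{N_+}{\Delta_+}=\frac{2(\kappa c+\eps a\sin^2\delta)}{\sin\delta},
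\end{equation}
where $\Delta_-=e_--y_-c$ and $\Delta_+=y_+c-e_+$. If both foci are interior points of their chords, then $\Delta_\pm>0$. In that case, when $y_-$ increases, so does $y_+$.

If the beam displaces the point of reflection by $ds$, then $J_\mp=\pm\sin\delta\,ds$. Thus a beam focuses inside a chord exactly when it displaces the two ends of the chord in the same direction along $\gamma$.

The next lemma is standard \cite{Bi93,Bi13}; we give the proof in the form that we need.

\begin{lemma}\label{green}
Orbits on invariant circles have no conjugate points. On the set of orbits without conjugate points one can choose, measurably, an interior point of every chord so that \eqref{mirror} holds at every reflection.
\end{lemma}

\begin{proof}
On an invariant circle, $T$ induces an increasing bi-Lipschitz map of the parameter $s$. A limit of normalized secants of the circle is therefore a tangent vector all of whose images under $dT^n$ have $ds>0$. It defines a beam that focuses inside every chord of the orbit.

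Compare this beam with the one emitted from the initial point of some chord. By \eqref{mirror} and induction, on every later chord the second beam focuses strictly between the initial point and the focus of the first. Hence $\partial s_{j+n}/\partial\delta_j>0$.

Now take any orbit without conjugate points. For a chord of it, let $y^{(n)}$ describe the focus of the beam emitted $n$ chords earlier. For $n=0$ the focus is the initial point, and for $n\ge1$ it is an interior point. By \eqref{mirror}, the sequence $y^{(n)}$ increases, and the numbers $\Delta_-^{(n)}$ are bounded away from zero. The limit $y$ thus describes an interior point, is measurable, and satisfies \eqref{mirror}.
\end{proof}

Define
\begin{equation}\label{defQ}
Q(s,\delta)=\frac1c\left(\frac{2a^2\sin\delta\cos^2\delta}{\kappa c+\eps a\sin^2\delta}-\frac{P_-^2e_-}{N_-}+\frac{P_+^2e_+}{N_+}\right).
\end{equation}

\begin{proposition}\label{hopf}
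Let $E$ be a measurable invariant set that consists of orbits without conjugate points, and on which $Q$ is bounded. Then $\int_EQ\,d\mu\le0$.
\end{proposition}

\begin{proof}
Let $y$ be given by Lemma \ref{green}, and put $g=P^2y/N$. This is a bounded measurable function of the chord. By the Cauchy--Schwarz inequality,
$$
\left(\frac{P_-^2\Delta_-}{N_-}+\frac{P_+^2\Delta_+}{N_+}\right)\left(\frac{N_-}{\Delta_-}+\frac{N_+}{\Delta_+}\right)\ge(P_-+P_+)^2=4a^2\cos^2\delta .
$$
The second factor is given by \eqref{mirror}. The first equals
$$
\frac{P_-^2e_-}{N_-}-\frac{P_+^2e_+}{N_+}+c\,(g_+-g_-).
$$
Hence $Q\le g_+-g_-=g-g\circ T^{-1}$. The integral of the right-hand side over $E$ is zero.
\end{proof}

\section{Circles of quadrilaterals}\label{sect:quad}

From now on, $\delta=\alpha(s)$ is a circle of quadrilaterals. Let $f$ be the lift to $\mathbb R$ of the map that $T$ induces on it, so that $f^4(s)=s+L$. The following lemma is proved for $\Euc$ in \cite{BM22}.

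\begin{lemma}\label{sym}
The quadrilaterals are centrally symmetric: $f^2(s)=s+L/2$.
\end{lemma}

\begin{proof}
For $s<t<s+L$, let $H(s,t)$ be the length of the chord and $\delta(s,t)$ its initial angle. Let $U$ be a primitive of $\cos\alpha$. The derivative of $H(s,t)+U(s)$ in $s$ is $\cos\alpha(s)-\cos\delta(s,t)$, which has the sign of $t-f(s)$. So for fixed $t$ the maximum is attained only at $s=f^{-1}(t)$. The maximal value has derivative $\cos\alpha(t)$ in $t$. Thus
$$
H(s,t)\le U(t)-U(s)+\mathrm{const},
$$
with equality exactly when $t=f(s)$.

Summing over four sides, we see that the orbits of $f$ are precisely the inscribed convex quadrilaterals of maximal perimeter. This family is preserved by the central symmetry, so $f$ commutes with $s\mapsto s+L/2$. If $f^2(s)>s+L/2$, then $f^4(s)>f^2(s)+L/2>s+L$, a contradiction. The opposite inequality is excluded in the same way.
\end{proof}

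In the rest of this section, all quantities are evaluated at $\delta=\alpha(s)$, and a star denotes composition with $f$. The center $O$ lies inside each quadrilateral, so $P_\pm>0$. By Lemma \ref{sym},
\begin{equation}\label{star}
(\xi_-^*,P_-^*)=(\xi_+,P_+),\qquad(\xi_+^*,P_+^*)=(-\xi_-,P_-).
\end{equation}

\begin{proposition}\label{radon}
One has $\alpha<\pi/2$ and $\kappa c+\eps a>0$. The bracket $k=[X,X^*]$ is a positive constant, and
$$
X'=uX^*,\qquad (X^*)'=-vX,\qquad u=\frac{\kappa c}{k},\quad v=\frac{k\kappa\eta^2}{c},
$$
where
\begin{equation}\label{eta}
\eta=\sqrt{1+\frac{\eps a}{\kappa c}}\ .
\end{equation}
Furthermore, with $j=(c\sin\alpha)/a$,
\begin{equation}\label{inv}
\kappa^*\eta^*f'=\kappa\eta=\sqrt{uv},\qquad(\eta\tan\alpha)^*=\frac1{\eta\tan\alpha},\qquad j^*=j .
\end{equation}
\end{proposition}

\begin{proof}
Since $2a\cos\alpha=P_-+P_+>0$, we have $\alpha<\pi/2$. Equations \eqref{pm} and \eqref{star} give
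\begin{equation}\label{conj}
X^*\cos\alpha^*=Y\sin\alpha,\qquad Y^*\sin\alpha^*=-X\cos\alpha,\qquad a^*\cos\alpha^*=a\cos\alpha .
\end{equation}
By \eqref{frenet}, $X'$ is parallel to $X^*$ and $(X^*)'$ is parallel to $X$. So the Lipschitz function $k$ is constant. Taking the bracket of $X$ with the first equation, we get
\begin{equation}\label{kc}
c\sin\alpha=k\cos\alpha^* .
\end{equation}
In particular, $k>0$ and $X^*=kY/c$. This gives the formula for $u$, and shows that $X^*$ is of class $C^1$.

Applying the same formula at the point $f(s)$, we obtain $(X^*)'=-vX$ with $v=u^*f'>0$. On the other hand, by \eqref{brackets},
$$
kv=[X^*,(X^*)']=\frac{k^2}{c^2}\,(\kappa c+\eps a).
$$
Hence $\kappa c+\eps a>0$, and the formula for $v$ follows.

Since $f^2$ is a translation, $v=u^*f'$ implies $u=v^*f'$. This proves the first relation in \eqref{inv}. By \eqref{kc},
$$
\eta\tan\alpha=\sqrt{\frac vu}\;\frac{\cos\alpha^*}{\cos\alpha},\qquad j=\frac{k\cos\alpha\cos\alpha^*}{a\cos\alpha}.
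$$
These formulas and \eqref{conj} give the other two relations.
\end{proof}

The curve $X$ is centrally symmetric and goes once around the origin. Its tangent direction $Y$ turns in the positive sense, since $[Y,Y']>0$. Therefore it bounds a convex domain $D$. Its centroaffine length is
$$
\Omega=\int_0^L\sqrt{uv}\,ds=\int_0^L\kappa\eta\,ds .
$$

\begin{remark}
Proposition \ref{radon} says that $X$ is a Radon curve: the tangent at $X$ is parallel to $X^*$, and vice versa. Radon curves arise in a similar way for outer and symplectic billiards; see \cite{BBT,BBN}.
\end{remark}

We use the planar Blaschke--Santal\'o inequality \cite{Sc}: a convex domain $D$ that is symmetric about the origin satisfies $|D|\,|D^\circ|\le\pi^2$, with equality only for ellipses.

\begin{lemma}\label{santalo}
One has $\Omega\le2\sqrt{|D|\,|D^\circ|}\le2\pi$. If $|D|\,|D^\circ|=\pi^2$, then $\gamma$ is an ellipse.
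\end{lemma}

\begin{proof}
Both $X$ and $X^*$ trace $\partial D$, so $\int u\,ds=\int v\,ds=2|D|/k$. The vector $-iX^*/k$ is orthogonal to $X'$ and has scalar product $1$ with $X$. Hence it traces $\partial D^\circ$, and $|D^\circ|=|D|/k^2$. The Cauchy--Schwarz inequality gives $\Omega\le2|D|/k=2\sqrt{|D|\,|D^\circ|}$.

If $|D|\,|D^\circ|=\pi^2$, then $q(X)=1$ for a positive quadratic form $q$. The tangent lines to the central projection of $\gamma$ are $X\cdot z=a$. The square of its support function is therefore
$$
\frac{a^2}{|X|^2}=\eps\,\frac{1-|X|^2}{|X|^2}=\eps\bigl(q(e^{i\psi})-1\bigr).
$$
This is a positive quadratic form in $(\cos\psi,\sin\psi)$, so the projection is an ellipse centered at the origin.
\end{proof}

\section{Analogs of the Bialy--Mironov theorem in $\Sph$ and $\Hyp$}\label{sect:proof}

By Proposition \ref{radon}, the denominator $\kappa c+\eps a\sin^2\delta$ is positive for all $(s,\delta)$. Hence $Q$ is continuous and bounded. We compute its integral over $\mathcal A$, first in $\delta$ and then in $s$.

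Put $\chi=\arctan(b/a)$. For $0<\delta<\pi/2$ we have $[\xi_-,\xi_+]=c\sin2\delta>0$, so we may define
$$
\Lambda=\log(\xi_+/\xi_-),\qquad0<\im\Lambda<\pi .
$$

\begin{lemma}\label{fiber}
For every $s$,
$$
\int_0^{\alpha}Q\sin\delta\,d\delta=-2\alpha\chi'-\re\Bigl(\Lambda\,\frac{z'}z\Bigr)-2\kappa\eta\arctan(\eta\tan\alpha),
$$
where $\Lambda$ is evaluated at $\delta=\alpha$.
\end{lemma}

\begin{proof}
Since $\eps P^2/N=1/N-1$ and $e_--e_+=2a\sin\delta$, we have $Q=Q_1+Q_2$ with
$$
Q_1=\frac{2\eps a\sin\delta\,(\kappa c+\eps a)}{c\,(\kappa c+\eps a\sin^2\delta)},\qquad Q_2=-\frac\eps c\left(\frac{e_-}{N_-}-\frac{e_+}{N_+}\right).
$$
Substituting $\eps a=\kappa c(\eta^2-1)$ yields
\begin{equation}\label{Q1}
\begin{split}
\int_0^\alpha Q_1\sin\delta\,d\delta&=2\kappa\eta^2\int_0^\alpha\left(1-\frac1{\cos^2\delta+\eta^2\sin^2\delta}\right)d\delta\\
&=2\kappa\eta^2\alpha-2\kappa\eta\arctan(\eta\tan\alpha).
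\end{split}
\end{equation}

For $Q_2$ we use the relations $m^2\sin\delta=ae_--bP_-=bP_+-ae_+$ and
$$
\frac{\eps e_\pm^2}{N_\pm}=1-\frac{c^2}{N_\pm},\qquad\partial_\delta\arg\xi_\pm=\pm\frac c{N_\pm},\qquad\partial_\delta\log|\xi_\pm|=\mp\frac{\eps e_\pm P_\pm}{N_\pm}.
$$
They give
$$
-cm^2\,Q_2\sin\delta=2a-ac\,\partial_\delta\im\Lambda+b\,\partial_\delta\re\Lambda .
$$
By \eqref{polar}, $z'/z=b/(cm^2)+ia/m^2$. As $\Lambda\to0$ when $\delta\to0$, it follows that
\begin{equation}\label{Q2}
\int_0^\alpha Q_2\sin\delta\,d\delta=-\frac{2a\alpha}{cm^2}-\re\Bigl(\Lambda\,\frac{z'}z\Bigr).
\end{equation}

It remains to add \eqref{Q1} and \eqref{Q2}. By \eqref{frenet} and the relation $1-\eps m^2=c^2$,
$$
\kappa\eta^2-\frac a{cm^2}=\kappa-\frac{ac}{m^2}=-\chi' .
$$
This implies the statement.
\end{proof}

On the circle of quadrilaterals, $P_\pm=m\cos(\alpha\mp\chi)>0$. Hence the point $(\alpha,\chi)$ lies in the triangle $\alpha>0$, $\alpha+|\chi|<\pi/2$, and
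$$
\lambda:=\log\frac{P_+}{P_-}=\log\frac{\cos(\alpha-\chi)}{\cos(\alpha+\chi)} .
$$

\begin{lemma}\label{closed}
The form $2\alpha\,d\chi+\lambda\,d\log(\sin\alpha/\cos\chi)$ is exact on this triangle.
\end{lemma}

\begin{proof}
Let $\Pi=\cos(\alpha+\chi)\cos(\alpha-\chi)=\cos^2\alpha-\sin^2\chi$. Then $\lambda_\alpha=\sin2\chi/\Pi$ and $\lambda_\chi=\sin2\alpha/\Pi$. The coefficient of $d\alpha\wedge d\chi$ in the differential of the form is
$$
2+\lambda_\alpha\tan\chi-\lambda_\chi\cot\alpha=2+\frac{2\sin^2\chi-2\cos^2\alpha}{\Pi}=0 .\qedhere
$$
\end{proof}

\begin{proposition}\label{key}
Identity \eqref{identity} holds: $\int_{\mathcal A}Q\,d\mu=\pi^2-\pi\Omega/2$.
\end{proposition}

\begin{proof}
All the functions below are $L$-periodic, and those that are differentiated are Lipschitz. Put
$$
W=\frac{P_-\,\xi_+}{P_+\,\xi_-}.
$$
This point lies in the upper half-plane, and $\Lambda=\log W+\lambda$. Note that $\sin\alpha/(|z|\cos\chi)=j$. Integrating Lemma \ref{fiber} in $s$ and using Lemma \ref{closed}, we obtain
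$$
\int_{\mathcal A}Q\,d\mu=I_1-I_2-I_3,
$$
where
$$
I_1=\oint\lambda\,d\log j,\qquad I_2=\re\oint\log W\,\frac{dz}z,\qquad I_3=2\oint\kappa\eta\arctan(\eta\tan\alpha)\,ds .
$$
The substitution $s\mapsto f(s)$ does not change these integrals. We add each of them to its transformed copy.

By \eqref{star} and \eqref{inv}, $\lambda^*=-\lambda$ and $j^*=j$. Hence $I_1=0$.

By \eqref{inv}, the form $\kappa\eta\,ds$ is invariant, while $\eta\tan\alpha$ is replaced by its reciprocal. The two arctangents add up to $\pi/2$, so $I_3=\pi\Omega/2$.

Finally, \eqref{star} gives $W^*=-1/W$, that is, $\log W^*=i\pi-\log W$. The vertex $z$ lies on the lines $\xi_\pm\cdot z=P_\pm$. The next vertex $z^*$ lies on the lines $\pm\xi_\pm\cdot z^*=P_\pm$. Solving these equations,
$$
z=i\,\frac{P_+\xi_--P_-\xi_+}{[\xi_-,\xi_+]},\qquad z^*=i\,\frac{P_+\xi_-+P_-\xi_+}{[\xi_-,\xi_+]},\qquad\frac z{z^*}=\frac{1-W}{1+W}.
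$$
Therefore
$$
2I_2=\re\oint\log W\;d\log\frac{1-W}{1+W}+\re\Bigl(i\pi\oint\frac{dz^*}{z^*}\Bigr).
$$
The first term is the integral of a holomorphic form over a closed curve in the upper half-plane, so it vanishes. The curve $z^*$ goes once around the origin, so the second term is $-2\pi^2$. Thus $I_2=-\pi^2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{quant} and \ref{main}]
The set $\mathcal A\setminus\mathcal C$ is measurable and invariant, and its orbits have no conjugate points. By Propositions \ref{hopf} and \ref{key} and Lemma \ref{santalo},
$$
M\,\mu(\mathcal C)\ge\int_{\mathcal C}Q\,d\mu\ge\int_{\mathcal A}Q\,d\mu=\frac\pi2(2\pi-\Omega)\ge\pi\Bigl(\pi-\sqrt{|D|\,|D^\circ|}\Bigr).
$$
By Lemma \ref{santalo}, the last expression is positive unless $\gamma$ is an ellipse. This proves Theorem \ref{quant}.

Under the hypotheses of Theorem \ref{main}, Lemma \ref{green} gives $\mu(\mathcal C)=0$. Hence $\gamma$ is an ellipse.
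\end{proof}

\begin{remark}
For a small curve, $X$ is close to the unit circle, with $|X|\approx1-\eps h^2/2$. The leading term of \eqref{identity} is then
$$
\frac\pi{64}\int_0^{2\pi}\Bigl(\bigl((h^2)_{\psi\psi}\bigr)^2-4\bigl((h^2)_\psi\bigr)^2\Bigr)d\psi .
$$
Up to a constant factor, this is the Wirtinger functional found in \cite{BM22}. So the last step of the Euclidean proof is the infinitesimal form of the inequality $\Omega\le2\pi$.
\end{remark}

\section{Length spectra and Gutkin curves}\label{sect:cons}

The circle of quadrilaterals need not be assumed separately. To state this, recall that the maximal marked length spectrum of $\gamma$ assigns to a rational number $p/q$ the largest perimeter of an inscribed $q$-gon that winds $p$ times. Dividing by $-q$ and extending by continuity, one obtains Mather's $\beta$-function.

\begin{corollary}\label{cor}
Let $\gamma$ be a centrally symmetric closed convex $C^2$ curve of positive curvature in $\Sph$ or $\Hyp$. Each of the following conditions implies that $\gamma$ is an ellipse.
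\begin{enumerate}
\item There is an invariant circle of rotation number greater than $1/4$, and every point below it lies on an invariant circle.
\item For every rational $\rho\in(0,1/4]$ there is an invariant circle of periodic points with rotation number $\rho$.
\item The curve $\gamma$ has the same maximal marked length spectrum as some ellipse.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Fix $s_0$. The difference $s_4-s_0$ tends to $0$ as $\delta_0\to0$, and it exceeds $L$ on the given circle. In between, it has a positive derivative in $\delta_0$ by Lemma \ref{green}. Hence it equals $L$ for exactly one value $\delta_0=\alpha(s_0)$, which depends continuously on $s_0$.

The point $(s_0,\alpha(s_0))$ lies on an invariant graph, so it is periodic. Its image under $T$ again satisfies $s_4=s_0+L$. Thus the graph of $\alpha$ is a circle of quadrilaterals, and Theorem \ref{main} applies.

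(2) Denote the given circles by $\Gamma_\rho$, and let $\Gamma_0$ be the boundary $\delta=0$. They are disjoint and ordered by $\rho$. A point of $\mathcal A$ that lies on none of them separates them, and so defines a real number $\rho_0$, which is the rotation number of its orbit.

Suppose that $\rho_0$ is irrational. The circles $\Gamma_\rho$ converge, from below and from above, to invariant circles of rotation number $\rho_0$. A twist map has at most one such circle \cite[Chapter 13]{KH}, so the point lies on it.

Suppose that $\rho_0=p/q$. The points above $\Gamma_{\rho_0}$ with this rotation number form an invariant set. By the twist property, the function $s_q-s_0-pL$ is positive on this set, while its averages along the orbits of $T^q$ are zero. By the ergodic theorem, the set has measure zero. The same holds below $\Gamma_{\rho_0}$. Hence almost every point of $\mathcal A$ lies on an invariant circle.

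(3) Mather \cite{Ma} proved that $\beta$ is differentiable at a rational number if and only if there is an invariant circle of periodic points with that rotation number. By the Poncelet theorem, an ellipse has such circles for all rational $\rho\in(0,1/4]$ \cite{Ve}. Thus (3) implies (2).
\end{proof}

We end with the curves of \cite{ASTW}.

\begin{corollary}
A centrally symmetric $C^2$ Gutkin curve of positive curvature in $\Sph$ or $\Hyp$ is a circle if it satisfies the hypotheses of Theorem \ref{main} or one of the conditions of Corollary \ref{cor}.
\end{corollary}

\begin{proof}
The curve is an ellipse, so $q(X)=1$ for a positive quadratic form $q$. By \eqref{frenet}, the vector $Y$ is $q$-orthogonal to $X$. Since $[X,Y]=c$, we have $q(Y)=Kc^2$ for a constant $K>0$. Hence
$$
q(\xi_\pm)=\cos^2\delta+Kc^2\sin^2\delta .
$$
It follows that a chord making the same angle with $\gamma$ at both ends has both ends at the same distance from $O$.

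The equiangular chords therefore define an orientation-preserving homeomorphism of $\gamma$ that has no fixed points and preserves the distance from $O$. On a non-circular ellipse, this distance is strictly monotone between consecutive vertices, so the homeomorphism would be the central symmetry. Then all these chords would pass through $O$, that is, $P_\pm=0$. By \eqref{pm} and \eqref{polar} this forces $r'=0$, a contradiction.
\end{proof}

\end{document}
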